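\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\entrop}{\mathsf{h}}

\title{The multifractal formalism from one pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the multifractal formalism holds when the
critical multifractal Hausdorff measure is positive. It rests on one
inequality: at $\HH_\mu^{q,s}$-almost every point, each finite limit
value~$a$ of the H\"older quotient satisfies $qa+s\le B^*(a)$. Neither
an auxiliary measure nor the convexity of~$B$ is needed. We also
recover the results of Ben Nasr and Peyri\`ere on the case $b\ne B$,
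and the vector form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

To a function~$\mu$ of balls, Olsen's theory~\cite{olsen} attaches
measures $\HH_\mu^{q,t}$ and $\PP_\mu^{q,t}$ and critical exponents
$b(q)\le B(q)\le\tau(q)$. The main criterion for the validity of the
multifractal formalism is the following: if $B'(q)$ exists and
$\HH_\mu^{q,B(q)}$ is not the zero measure, then the set of points
with H\"older exponent $-B'(q)$ has dimension $B^*(-B'(q))$. It is due
to Ben Nasr~\cite{bn} for totally disconnected spaces and to Ben Nasr,
Bhouri and Heurteaux~\cite{bbh} in Olsen's setting. Ben Nasr and
Peyri\`ere~\cite[Theorem~6]{bp} proved it anew for general functions
of balls, and obtained results for $b\ne B$ as well. Their scheme has
been taken up in~\cite{shen,selmi}.

These proofs assemble several facts, established separately. There is
an upper bound for the dimension, for each sign of~$q$. There are two
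estimates of Chernoff type, in the tradition of~\cite{bmp}, which
discard the exponents that are too large and those that are too small.
There is the convexity of~$B$, which identifies $B(q)-qB'(q)$ with a
Legendre transform. Finally there is a lower bound. In~\cite{bp} the
estimates go through an auxiliary set function, its outer measure, a
separator function of two variables, and extensions of the lemmas of
Billingsley and Tricot~\cite{billingsley,tricot}.

Here everything but the lower bound comes from a single inequality
(Lemma~\ref{key}). We do not prescribe an exponent and estimate the set
where it fails. We take any limit value~$a$ of the H\"older quotient at
a typical point, and observe that $u\mapsto ua+B(u)$ is minimal
at~$q$. This forces $a=-B'(q)$ and evaluates $B^*(a)$ at the same time.
The case $q=0$ of the same inequality is the upper bound. The lower
bound is a termwise comparison of two sums. The covering property is
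used once, the sign of~$q$ plays no role, and no result of multifractal
analysis is quoted.

The comparison tool, Lemma~\ref{compare}, is classical in substance.
Its proof is Olsen's proof of $\HH_\mu^{q,t}\le C\PP_\mu^{q,t}$, run
with two weights. Special cases of it occur inside the proofs
of~\cite{bbh,bp}, and it is akin to the density theorems collected
in~\cite{edgar}. Our contribution is Lemma~\ref{key} and the deduction
of the criterion, Theorem~\ref{main}, from it. What follows that
theorem is not needed for its proof, and shows that the same tools
give the further applications of~\cite{bp}.

\section{Notations and definitions}

As in~\cite{bp}, $\mathbb X$ is a metric space with the
\emph{Besicovitch property}: for some integer~$C_B$, every family of
balls of bounded radii contains $C_B$ countable subfamilies, each made
of disjoint balls, which together cover the centers of the whole
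family.

\subsection*{Notations}

We write $\ball(x,r)$ for the open ball with center~$x$ and radius~$r$.
Let $\mu$ be any map from the balls to $[0,+\infty)$. Its support~$S$
is the set of points lying in no ball at which $\mu$ vanishes. From now
on radii are less than~$1$.

Consider a countable family of balls centered in~$E$, with radii at
most~$\delta$. It is a \emph{centered $\delta$-cover} of~$E$ if it
covers~$E$, and a \emph{$\delta$-packing} of~$E$ if its balls are
disjoint.

A property of $(x,r)$ holds \emph{eventually} at~$x$ if it holds for
all small enough~$r$, and \emph{frequently} at~$x$ if it holds for some
arbitrarily small~$r$. No uniformity in~$x$ is implied.

\subsection*{Multifractal measures and separator functions}

A \emph{weight} is a function $f\colon S\times(0,1)\to(0,+\infty)$. The
$f$-sum of a family $\{\ball(x_j,r_j)\}$ is $\sum f(x_j,r_j)$. For
$E\subset S$, let $\overline\HH{}^f_\delta(E)$ be the infimum of the
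$f$-sums of the centered $\delta$-covers of~$E$, and
$\overline\PP{}^f_\delta(E)$ the supremum of the $f$-sums of its
$\delta$-packings. Denote their limits as $\delta\searrow0$ by
$\overline\HH{}^f(E)$ and $\overline\PP{}^f(E)$, and put
\[
\HH^f(E)=\sup_{F\subset E}\overline\HH{}^f(F),\qquad
\PP^f(E)=\inf\Bigl\{\sum_{n\ge1}\overline\PP{}^f(E_n)\ ;\
E=\bigcup_{n\ge1}E_n\Bigr\}.
\]
Thus $\HH^f(E)=0$ means that, for all $\delta,\varepsilon>0$, every
subset of~$E$ has a centered $\delta$-cover with $f$-sum less
than~$\varepsilon$. For both $\HH^f$ and $\PP^f$, subsets of null sets
are null, and so are countable unions of null sets (allow
$2^{-n}\varepsilon$ for the $n$th set).

Olsen's $\HH_\mu^{q,t}$, $\PP_\mu^{q,t}$ and
$\overline\PP{}_\mu^{q,t}$ correspond to the weight
\[
w_{q,t}(x,r)=\mu\bigl(\ball(x,r)\bigr)^q\,r^t .
\]
The numbers $b(q)$, $B(q)$ and $\tau(q)$ are the infima of those
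$t\in\R$ for which, respectively, $\HH_\mu^{q,t}(S)$,
$\PP_\mu^{q,t}(S)$ and $\overline\PP{}_\mu^{q,t}(S)$ vanish. Since
$\PP^f\le\overline\PP{}^f$, we have $B\le\tau$. For a function
$\varphi\colon\R\to[-\infty,+\infty]$, we denote by $J_\varphi$ the
interior of the set where it is finite, and by
$\varphi^*(a)=\inf_{u\in\R}\bigl(ua+\varphi(u)\bigr)$ its Legendre
transform.

The weight $w_{0,t}=r^t$ gives the centered Hausdorff measure $\HH^t$
and the packing measure $\PP^t$. The dimensions $\dim_HE$ and $\dim_PE$
are the infima of those~$t$ for which $\HH^t(E)$ and $\PP^t(E)$ vanish.
For nonempty sets $\dim_H$ is the usual Hausdorff dimension, because a
set of diameter less than~$r$ which meets~$F$ lies in a ball of
radius~$r$ centered in~$F$.

\subsection*{Level sets of local H\"older exponents}

For $x\in S$, the \emph{H\"older quotient} is
$a(x,r)=\log\mu\bigl(\ball(x,r)\bigr)/\log r$, so that
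\begin{equation}\label{power}
w_{q,t}(x,r)=r^{\,q\,a(x,r)+t}.
\end{equation}
A \emph{limit value at~$x$} is a limit in $[-\infty,+\infty]$ of a
sequence $a(x,r_n)$ with $r_n\to0$. For $\alpha\in\R$, the level set is
\[
X_\mu(\alpha)=\Bigl\{x\in S\ ;\ \lim_{r\searrow0}a(x,r)=\alpha\Bigr\}.
\]

\section{Results}

We begin by comparing the null sets of two weights.

\begin{lemma}\label{compare}
Let $f$ and $g$ be weights and let $E\subset S$.
\begin{enumerate}
\item[a)] If $f\le g$ eventually at each point of~$E$, then
$\HH^g(E)=0$ implies $\HH^f(E)=0$, and $\PP^g(E)=0$ implies
$\PP^f(E)=0$.
\item[b)] If $f\le g$ frequently at each point of~$E$, then
$\PP^g(E)=0$ implies $\HH^f(E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The set $E$ is the union of the sets
$E_n=\{x\in E\ ;\ f(x,r)\le g(x,r)\text{ for all }r<1/n\}$. Comparing
sums term by term gives $\HH^f(E_n)\le\HH^g(E_n)$ and
$\PP^f(E_n)\le\PP^g(E_n)$.

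b) Let $F\subset E$ and $\delta,\varepsilon>0$. As $\PP^g(F)=0$, we can
write $F=\bigcup F_n$ and then choose $\delta_n\le\delta$ so that
$\sum\overline\PP{}^g_{\delta_n}(F_n)<\varepsilon$. Each $x\in F_n$ is
the center of a ball with $r\le\delta_n$ and $f(x,r)\le g(x,r)$. Among
these balls there are $C_B$ packings which together cover~$F_n$. Their
union over~$n$ is a centered $\delta$-cover of~$F$ with $f$-sum less
than~$C_B\varepsilon$.
\end{proof}

\begin{lemma}\label{key}
Let $q,s\in\R$. For $\HH_\mu^{q,s}$-almost every $x\in S$, every finite
limit value~$a$ at~$x$ satisfies
\[
qa+s\le B^*(a).
\]
If $B<+\infty$ near~$q$, then at almost every~$x$ all limit values are
finite.
\end{lemma}

\begin{proof}
Let $D$ be a countable dense subset of
$Z=\{(u,t)\in\R^2\ ;\ \PP_\mu^{u,t}(S)=0\}$. For $(u,t)\in D$, the
points at which $w_{q,s}\le w_{u,t}$ frequently form an
$\HH_\mu^{q,s}$-null set, by Lemma~\ref{compare}-b. In view
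of~\eqref{power}, almost every~$x$ therefore satisfies, for each
$(u,t)\in D$,
\begin{equation}\label{lines}
q\,a(x,r)+s<u\,a(x,r)+t\quad\text{eventually}.
\end{equation}
For a finite limit value~$a$ at such a point, we get
\[
qa+s\le\inf_{(u,t)\in D}(ua+t)=\inf_{(u,t)\in Z}(ua+t)=B^*(a).
\]
If $B<+\infty$ near~$q$, then $D$ contains a pair with $u>q$ and a pair
with $u<q$, and \eqref{lines} bounds $a(x,r)$ on both sides.
\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be $B$ or~$\tau$. Assume that $\varphi$ is differentiable
at $q\in J_\varphi$ and that $\HH_\mu^{q,\varphi(q)}(S)>0$. Then, with
$\alpha=-\varphi'(q)$,
\[
\dim_HX_\mu(\alpha)=\varphi^*(\alpha)=q\alpha+\varphi(q).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key} to the pair $(q,\varphi(q))$. Since
$B\le\varphi$, at almost every point each limit value~$a$ is finite and
satisfies $qa+\varphi(q)\le\varphi^*(a)$. This says that
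$u\mapsto ua+\varphi(u)$ is minimal at~$q$. Its derivative vanishes
there, so $a=\alpha$. Hence almost every point is in $X_\mu(\alpha)$.
As the measure is not zero, we obtain both
\[
\HH_\mu^{q,\varphi(q)}\bigl(X_\mu(\alpha)\bigr)>0
\quad\text{and}\quad
\varphi^*(\alpha)=q\alpha+\varphi(q).
\]

If $s<\varphi^*(\alpha)$, then by~\eqref{power} we have
$w_{q,\varphi(q)}\le r^s$ eventually at each point of $X_\mu(\alpha)$,
so $\HH^s\bigl(X_\mu(\alpha)\bigr)>0$ by Lemma~\ref{compare}-a.
Conversely, if $\HH^s\bigl(X_\mu(\alpha)\bigr)>0$, then
Lemma~\ref{key} for the pair $(0,s)$ gives
$s\le B^*(\alpha)\le\varphi^*(\alpha)$.
\end{proof}

The packing dimension has the same value. Indeed, if $(u,t)\in Z$ and
$s>u\alpha+t$, then $r^s\le w_{u,t}$ eventually at each point of
$X_\mu(\alpha)$, so $\dim_PX_\mu(\alpha)\le B^*(\alpha)$ by
Lemma~\ref{compare}-a. Moreover $\dim_H\le\dim_P$, by
Lemma~\ref{compare}-b with $f=g$.
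\medskip

We turn to the function~$b$. Exchanging the roles of the two parts of
Lemma~\ref{compare} yields \cite[Proposition~8]{bp}. Let
$b_l^\flat(q)$ and $b_r^\flat(q)$ be the upper limits of
$\bigl(b(q+h)-b(q)\bigr)/h$ as $h\nearrow0$ and as $h\searrow0$.

\begin{proposition}
Assume that $q\in J_b$ and $\HH_\mu^{q,b(q)}(S)>0$, and let
\[
E=\Bigl\{x\in S\ ;\ \liminf_{r\searrow0}a(x,r)\le-b_l^\flat(q)
\text{ and }\limsup_{r\searrow0}a(x,r)\ge-b_r^\flat(q)\Bigr\}.
\]
Then $\dim_PE\ge d$, where $d$ is $b(q)-q\,b_r^\flat(q)$, $b(0)$ or
$b(q)-q\,b_l^\flat(q)$ according as $q>0$, $q=0$ or $q<0$.
\end{proposition}

\begin{proof}
Let $h$ run through two sequences realizing $b_l^\flat(q)$ and
$b_r^\flat(q)$, and let $t>b(q+h)$ be rational. By
Lemma~\ref{compare}-a, the points at which $w_{q,b(q)}\le w_{q+h,t}$
eventually form an $\HH_\mu^{q,b(q)}$-null set. So almost every~$x$
satisfies $\limsup_{r\searrow0}h\,a(x,r)\ge b(q)-b(q+h)$ for all
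these~$h$. Dividing by~$h$ and letting $h\to0$, we find $x\in E$. Thus
$\HH_\mu^{q,b(q)}(E)>0$. If $s<d$, then $w_{q,b(q)}\le r^s$ frequently
at each point of~$E$, and Lemma~\ref{compare}-b gives $\PP^s(E)>0$.
\end{proof}

\section{An example}

We consider the measure of~\cite{bbh} whose spectra were found
in~\cite[Proposition~9]{bp}. In this section logarithms are to base~$2$.
Let $\mathbb X=\{0,1\}^{\mathbb N^*}$, two sequences being at distance
$2^{-n}$ when their longest common prefix has length~$n$. Then
$\ball(x,r)$ is the cylinder $[x_1\dots x_n]$, where $n=n(r)$ is given
by $2^{-n}<r\le2^{1-n}$. Selecting maximal cylinders shows that
$C_B=1$.

Fix $0<p<\pt\le1/2$ and integers $1=t_0<t_1<\cdots$ with
$t_k/t_{k+1}\to0$. Let $A$ be the set of integers in
$\bigcup_{k\ge1}[t_{2k-1},t_{2k})$. The proportion $\lambda_n$ of
elements of~$A$ in $\{1,\dots,n\}$ has lower limit~$0$ and upper
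limit~$1$. For $y,\tilde y\in(0,1)$, let $m_{y,\tilde y}$ be the
probability under which the digits are independent and $x_j=0$ has
probability~$y$ for $j\in A$, and $\tilde y$ for $j\notin A$. We take
$\mu=m_{p,\pt}$ and set
\[
\theta(q)=\log\bigl(p^q+(1-p)^q\bigr),\qquad
\tilde\theta(q)=\log\bigl(\pt^q+(1-\pt)^q\bigr).
\]
Both functions are convex. The following variant of the lemmas of
Billingsley and Tricot will give $b$, $B$ and the two spectra.

\begin{lemma}\label{exact}
Let $\nu=m_{y,\tilde y}$, let $E$ be a Borel set with $\nu(E)>0$, and
let $(u_n)$ be a bounded sequence. Let $f$ be a weight such that
$f(x,r)=\nu\bigl(\ball(x,r)\bigr)\,2^{nu_n+o(n)}$ for each $x\in E$,
where $n=n(r)$. Then
\[
\inf\{t\ ;\ \HH^{fr^t}(E)=0\}=\liminf u_n,\qquad
\inf\{t\ ;\ \PP^{fr^t}(E)=0\}=\limsup u_n .
\]
\end{lemma}

\begin{proof}
View $\nu$ as a weight. We have $\HH^\nu(E)\ge\nu(E)>0$. For
$\varepsilon>0$ we have $\PP^{\nu r^\varepsilon}(E)=0$, since the sums
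over $\delta$-packings are at most $\delta^\varepsilon$. Now
$fr^t=\nu\,r^{t-u_n+o(1)}$ on~$E$. So $\nu\le fr^t$ eventually if
$t<\liminf u_n$, and frequently if $t<\limsup u_n$. Likewise, for some
$\varepsilon>0$, we have $fr^t\le\nu r^\varepsilon$ frequently if
$t>\liminf u_n$, and eventually if $t>\limsup u_n$. In each case
Lemma~\ref{compare} applies.
\end{proof}

Take $E=\mathbb X$, $f=w_{q,0}$, $y=p^q2^{-\theta(q)}$ and
$\tilde y=\pt^q2^{-\tilde\theta(q)}$. The hypothesis holds with
$u_n=\lambda_n\theta(q)+(1-\lambda_n)\tilde\theta(q)$, and we recover
the formulas of~\cite{bbh}:
\[
b=\min(\theta,\tilde\theta),\qquad B=\max(\theta,\tilde\theta).
\]

\begin{proposition}
Let $-\log(1-\pt)<\alpha<-\log\pt$. Then
\begin{align*}
\dim_HX_\mu(\alpha)&=\min\bigl\{\theta^*(\alpha),
\tilde\theta^*(\alpha)\bigr\}=b^*(\alpha),\\
\dim_PX_\mu(\alpha)&=\max\bigl\{\theta^*(\alpha),
\tilde\theta^*(\alpha)\bigr\}.
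\end{align*}
The last quantity equals $B^*(\alpha)$ if $\alpha$ lies neither in
$[-B'_r(0),-B'_l(0)]$ nor in $[-B'_r(1),-B'_l(1)]$, where $B'_l$ and
$B'_r$ are the one-sided derivatives.
\end{proposition}

\begin{proof}
The hypothesis forces $\pt<1/2$. Define $y,\tilde y\in(0,1)$ by
\[
\alpha=-y\log p-(1-y)\log(1-p)
=-\tilde y\log\pt-(1-\tilde y)\log(1-\pt)
\]
and, following~\cite{bp}, put $\nu=m_{y,\tilde y}$. Let
$\entrop(y)=-y\log y-(1-y)\log(1-y)$. There is a $q$ with
$y=p^q2^{-\theta(q)}$. For this~$q$ we have $\theta'(q)=-\alpha$, hence
$\entrop(y)=q\alpha+\theta(q)=\theta^*(\alpha)$. Similarly
$\entrop(\tilde y)=\tilde\theta^*(\alpha)$. Set
\[
Y_n=\sum_{j\le n,\ j\in A}(1-x_j-y),\qquad
\tilde Y_n=\sum_{j\le n,\ j\notin A}(1-x_j-\tilde y),
\]
$u_n=\lambda_n\entrop(y)+(1-\lambda_n)\entrop(\tilde y)$ and
$c(z)=\log\frac{1-z}{z}$. Then
\begin{align}
-\log\mu([x_1\dots x_n])&=n\alpha+c(p)Y_n+c(\pt)\tilde Y_n,\label{mu}\\
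-\log\nu([x_1\dots x_n])&=nu_n+c(y)Y_n+c(\tilde y)\tilde Y_n.\label{nu}
\end{align}

We claim that $x\in X_\mu(\alpha)$ if and only if $Y_n$ and
$\tilde Y_n$ are both $o(n)$. By~\eqref{mu}, $x\in X_\mu(\alpha)$ means
that $M_n=c(p)Y_n+c(\pt)\tilde Y_n$ is $o(n)$, so the condition is
sufficient. Conversely, let $M_n=o(n)$. As $c(p)Y_n$ is the sum of the
increments of~$M$ over the blocks of $A\cap[1,n]$, and
$\sum_{t_k\le n}t_k=O(n)$, we have
\[
|c(p)Y_n|\le|M_n|+\sum_{t_k\le n}|M_{t_k-1}|=o(n).
\]
Since $c(p)$ and $c(\pt)$ are not zero, the claim follows.

By the claim and the strong law of large numbers,
$\nu\bigl(X_\mu(\alpha)\bigr)=1$. By the claim and~\eqref{nu},
Lemma~\ref{exact} applies to $E=X_\mu(\alpha)$ and $f=1$. This gives
both dimensions. Also $b^*=\min(\theta^*,\tilde\theta^*)$, because two
infima commute.

Clearly $B^*\ge\max(\theta^*,\tilde\theta^*)$. The function
$q\alpha+B(q)\ge q\alpha+\tilde\theta(q)$ tends to $+\infty$ as
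$|q|\to\infty$. So it is minimal at some~$q_0$, and
$\alpha\in[-B'_r(q_0),-B'_l(q_0)]$. If $\alpha$ avoids the two stated
intervals, then $q_0\notin\{0,1\}$. In that case
$z^{q_0}+(1-z)^{q_0}$ is strictly monotone on $(0,1/2]$, so
$\theta(q_0)\ne\tilde\theta(q_0)$, and $B$ coincides near~$q_0$ with
$\theta$ or with~$\tilde\theta$. A local minimum of a convex function
is global, so $B^*(\alpha)$ is $\theta^*(\alpha)$ or
$\tilde\theta^*(\alpha)$.
\end{proof}

Finer level sets of measures of this kind are studied in~\cite{yuan}.

\section{The vector case}

In Peyri\`ere's setting~\cite{peyriere}, $\mathbb E$ is a separable
Banach space and $\varkappa$ maps the balls of~$\mathbb X$ to the
dual~$\mathbb E'$. Put $S=\mathbb X$ and, for $q\in\mathbb E$,
\[
a(x,r)=\frac{\varkappa\bigl(\ball(x,r)\bigr)}{-\ln r},\qquad
w_{q,t}(x,r)=r^t\mathrm e^{-\langle q,\varkappa(\ball(x,r))\rangle}
=r^{\langle q,a(x,r)\rangle+t}.
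\]
These weights define $\HH_\varkappa^{q,t}$, $\PP_\varkappa^{q,t}$ and
$B(q)=\inf\{t\ ;\ \PP_\varkappa^{q,t}(\mathbb X)=0\}$. Let
$X_\varkappa(\alpha)$ be the set of points~$x$ at which $a(x,r)$ tends
to~$\alpha$ in the weak$^*$ topology.

\begin{theorem}\label{vector}
Assume that $B$ is finite near~$q$, that it has a G\^ateaux derivative
$B'(q)\in\mathbb E'$, and that $\HH_\varkappa^{q,B(q)}(\mathbb X)>0$.
Then
\[
\dim_HX_\varkappa\bigl(-B'(q)\bigr)=B(q)-\langle q,B'(q)\rangle .
\]
\end{theorem}

\begin{proof}
Read products as pairings, and finite limit values as weak$^*$ limits
of sequences $a(x,r_n)$ with $r_n\to0$. The set
$Z\subset\mathbb E\times\R$ is separable, so the inequality of
Lemma~\ref{key} holds with the same proof. The proof of
Theorem~\ref{main} then carries over, provided that at
$\HH_\varkappa^{q,B(q)}$-almost every~$x$ each sequence $a(x,r_n)$ has
a weak$^*$ convergent subsequence. As $\mathbb E$ is separable, it is
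enough to show that these sequences are bounded.

Include in~$D$ a pair $((1-\eta)q,t)\in Z$ with $\eta>0$.
By~\eqref{lines}, at almost every~$x$ the quantity
$\langle q,a(x,r)\rangle$ is eventually bounded above. Fix such an~$x$.
For every small $v\in\mathbb E$ there is $t_v$ with $(q+v,t_v)\in Z$.
Then $\PP_\varkappa^{q+v,t_v}(\{x\})=0$, that is,
$w_{q+v,t_v}(x,r)\to0$. So $\langle q+v,a(x,r)\rangle\ge-t_v$
eventually. Hence $\langle v,a(x,r_n)\rangle$ is bounded below, and the
same holds for~$-v$. By the Banach--Steinhaus theorem, $a(x,r_n)$ is
bounded.
\end{proof}

This is \cite[Theorem~12]{bp}, read in accordance with the scalar case
$\varkappa=-\ln\mu$. The statement printed there has $\log r$ for our
$-\ln r$, and $\HH$ for~$\PP$ in the definition of~$B$. The first
difference is a matter of sign. The second correction is necessary. On
$\{0,1\}^{\mathbb N^*}$, let $a(x,r)\in\{0,1\}$ depend on~$r$ only and
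take both values frequently. The exponent defined by~$\HH$ is $1-q$ for
$q>0$, and the critical measure is at least $\HH^1(\mathbb X)>0$. The
formula would give dimension~$1$, but every level set is empty.

\end{document}
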